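# Hierarchy of Grain Boundaries in an Inhomogeneous Wigner Crystal

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how dislocations are arranged in the ground state of a two-dimensional crystal whose density varies over $\ell\gg1$ lattice spacings. We use linear elasticity with discrete dislocations, in the isotropic approximation, and assume nothing about their pattern. We prove that the number of squares of side $r$ holding at least $n$ dislocations is $\ell^{1+o(1)}/\sqrt{nr}$ throughout the natural range of $n$ and $r$. This excludes a lattice of dislocations and describes a hierarchy of grain boundaries. The perfect grains have size $\ell^{2/3+o(1)}$, far above the mean dislocation spacing $\ell^{1/2}$.

---

A gate leaves a slowly decaying charge deficit near the edge of a two-dimensional electron gas [1]. Nazarov [2] observed that in an incompressible Quantum Hall state this deficit consists of dilute quasiholes, which form a Wigner crystal of nonuniform density. Such a crystal contains dislocations. He argued heuristically that they form a lattice, that this lattice has its own lattice of dislocations, and so on.

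Much has been learned since. A proof of crystallization at uniform density has been announced [3]. A nonuniform density is known to act as a Gaussian curvature, and the mean defect densities it requires have been compared with simulations [4–6]. On curved surfaces dislocations gather into scars [7], whose optimal number has been estimated for a weakly curved cap [8].

The closest rigorous work concerns flat crystals. Lauteri and Luckhaus [9] derived the Read–Shockley scaling of the grain boundary energy [10]. Fortuna, Garroni and Spadaro [11] obtained a sharp-interface limit. Spadaro [12] showed that minimizers of an isotropic interface energy, assumed strictly concave, have no enclosed grains. These results describe energies and macroscopic limits. To our knowledge, the arrangement of discrete dislocations in an exact ground state with curvature has not been determined.

In this paper we determine it on all scales, with matching upper and lower exponents. The ground state is hierarchical, but its generations are grain boundaries.

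We begin with the electrostatics and the model. At distance $x$ from the edge the quasihole density is $n_0=1/(bx)$, where the length $b$ is fixed by the gate voltage [2]. We take the local lattice spacing as the unit of length, so the density varies over $\ell\sim\sqrt{x/b}$ units. The curvature [5] is $K=-\frac12\nabla^2\ln n_0\sim-\ell^{-2}$.

Below, $C$ and $c$ are positive constants independent of $\ell$, which may change from line to line, and $\Lambda=\ln\ell$. We allow any $K$ that has zero integral, vanishes outside a disc $D_\ell$ of radius $\ell$, and obeys $|K|\le C\ell^{-2}$. We assume that $K$ has one sign and $|K|\ge c\ell^{-2}$ on a disc $D^*$ of radius $c\ell$. This disc represents a patch of the edge region.

Rotate each Burgers vector by a right angle to obtain a unit vector $\tau_i$. A configuration of $N$ dislocations is then the vector measure $T=\sum_i\tau_i\delta_{x_i}$. Its energy has the standard form [7,13], with the Young modulus scaled out:

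$$E[T]=\int\frac{d^2k}{(2\pi)^2}\,\frac{u(k)}{k^4}\,\big|\hat K-i\mathbf k\cdot\hat T\big|^2+E_cN. \tag{1}$$

The number, positions and directions of the dislocations are all free. Allowing every direction for $\tau_i$ is the isotropic approximation, which is also made in [9]. The core energy may be any fixed positive number. In fact all estimates are uniform for $c\le E_c\le\Lambda$.

The form factor is $u=\hat\rho^{\,2}$, where $\rho$ is a fixed radial probability density of compact support. We choose it so that

$$u(k)\le \frac{C}{1+k},\qquad -(ku)''\ge \frac{c\,k}{(1+k)^5}. \tag{2}$$

For example, the positive, exponentially decaying kernel with transform $(1+k^2)^{-1/4}$ gives $-(ku)''=3k(1+k^2)^{-5/2}$. Cutting it off smoothly at a large radius subtracts a small radial Schwartz function. This preserves (2), and so does normalization.

The first term of (1) is the minimum of $\int|S|^2$ over matrix fields with

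$$\operatorname{div}\operatorname{div}S=\rho*(K-\operatorname{div}T).$$

With the optimal $S$, the energy in a region $U$ is $\mathcal E(U)=\int_U|S|^2+E_cN(U)$. Ground states exist: along a minimizing sequence $N$ is bounded, a subsequence of the fields $S$ converges weakly, and dislocations that escape to infinity drop out of the constraint.

**Theorem.** *Let $\ell$ be large and $\Xi=\exp(C\Lambda^{9/10})=\ell^{o(1)}$. Cover $D_\ell$ by a grid of squares $Q$ of side $r$, with $1\le r\le\ell$. Let $\mathcal N(r,n)$ be the number of squares containing at least $n$ dislocations. Every ground state of (1) has the following properties.*

*(i) One has*

$$\sum_Q\sqrt{N(Q)}\le \Xi\,\frac{\ell}{\sqrt r},\qquad\text{and hence}\qquad \mathcal N(r,n)\le\Xi\,\frac{\ell}{\sqrt{nr}} .$$

*(ii) If $\max(1,r^3/\ell^2)\le n\le r/\Xi^5$, then*

$$\mathcal N(r,n)\ge\Xi^{-7}\frac{\ell}{\sqrt{nr}} .$$

*(iii) Every disc in $D^*$ of radius $r\ge C(\Lambda\ell^2)^{1/3}$ contains at least $c\,r^3/\ell^2$ dislocations.*

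By (i), the fraction of the area within distance $r$ of a dislocation is at most $C\Xi r^{3/2}/\ell$. Together with (iii), this shows that a typical point of $D^*$ lies at distance $\ell^{2/3+o(1)}$ from the nearest dislocation. The lattice proposed in [2] has spacing of order $\ell^{1/2}$ and violates (i) by a factor $\ell^{1/4-o(1)}$.

Part (iii) follows from stability against nucleation. Write $S=\nabla\nabla\chi$. Adding a dipole $\tau(\delta_x-\delta_y)$ in $D^*$ changes the energy by

$$2\tau\cdot[\nabla(\rho*\chi)(x)-\nabla(\rho*\chi)(y)]+O(\Lambda).$$

Hence $\nabla(\rho*\chi)$ oscillates by at most $C\Lambda$ there. Test the equation $\nabla^4(\rho*\chi)=\rho*\rho*(K-\operatorname{div}T)$ with a bump of radius $r/2$. This gives $cr^2/\ell^2\le C[N(D_r)+\Lambda]/r$, which is (iii).

The difficult part is (i), which must exclude even a tiny proportion of stray dislocations inside the grains. We shall show that walls have a strictly concave tension, and that a ground state is locally almost an optimal network of walls. Concavity forces this network to be short. We then iterate over scales.

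We first need a way to build trial states. For a vector measure $F$, let $|F|$ be its total mass and let $\|F\|^2$ be the first term of (1) with $K=0$ and $T=F$. Define

$$\Phi(F)=\inf\big\langle\|T-F\|^2+E_cN\big\rangle ,$$

where the infimum is over random configurations with $\operatorname{div}\langle T\rangle=\operatorname{div}F$. Thus $\Phi(F)$ is the mean cost of replacing $F$ by dislocations, in any surroundings.

This cost depends only on $\operatorname{div}F$. It is invariant under translations, rotations, reflections and a change of sign. It is subadditive, because cross terms between independent configurations average to zero. If the support of $F$ has diameter at most $\ell^{20}$, then

$$\Phi(F)\le\Gamma(|F|+1),\qquad \Gamma=C\sqrt{E_c\Lambda}. \tag{3}$$

To see this, put $\sigma=\sqrt{E_c/\Lambda}$ and sample a Poisson process whose intensity is the mass distribution of $F$ divided by $\sigma$. At each point place two unit vectors whose sum has length $\sigma$ and the direction of $F$. Let $X$ be the difference between $\int F$ and the sum of all these vectors. At one fixed point of the support, add at most $|X|+2$ unit vectors with sum $X$.

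Then $\langle T\rangle=F$ and $\langle|X|^2\rangle=\sigma|F|$, so $\langle N\rangle\le3|F|/\sigma+3$. A unit dipole costs at most $C\Lambda$, so $\langle\|T-F\|^2\rangle\le C\sigma\Lambda|F|$. This proves (3). Choosing $\operatorname{div}F=K$ shows that a ground state has $E\le C\Gamma\ell$.

Our first lemma says that necessary dislocations cannot all be crowded into a few places. It does not use minimality.

**Lemma 1.** *Let $\operatorname{div}\operatorname{div}S=\rho*(\nu-\operatorname{div}T)$. Suppose the measure $\nu$ has one sign in an open disc $D_L$ with $L\le\ell^{20}$, that $|\nu|(D_{L/4})\ge B/L$, and that $\mathcal E(D_L)\le YB$ with $Y\ge1$. Assume*

$$B\ge CY,\qquad n\ge C\Lambda Y^2,\qquad C\le R\le c\min\Big(L,\frac{nL}{YB}\Big).$$

*Call $x$ crowded if $\mathcal E(D_R(x))>n$. Then there is a vector field $v$, supported in $D_L$ and zero at crowded points, with $|v|\le C$, $|\nabla v|\le C/R$ and $\sum_i\tau_i\cdot v(x_i)\ge cB$.*

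*Proof.* The crowded points of $D_{0.8L}$ are covered by at most $YB/n$ discs of radius $2R$. Let $I$ be the set of radii within $10R$ of the radial coordinate of one of their centres. Then $|I|\le L/100$. Let $g(t)$ be the length of $[t,L/2]\setminus I$.

The function

$$s(x)=\max\big(R,\ \sup\{t\le L/100:\mathcal E(D_t(x))\le n\}\big)$$

is 1-Lipschitz. Choose a maximal disjoint family of discs of radii $s(x_j)/10$ with centres $x_j\in D_{0.8L}$. The concentric discs of radii $s(x_j)/2$ have bounded overlap and support a smooth partition of unity $\zeta_j$ on $D_{0.8L}$.

Unless $s(x_j)=L/100$, the disc of radius $2s(x_j)$ contains energy above $n$. Such discs have bounded overlap within each dyadic range of radii. The family therefore has at most $C(1+\Lambda YB/n)$ members.

Put $f=\sum_j\zeta_j\,g(|x_j|)\ge0$. Then $|\nabla f|\le C$, $|\nabla\nabla f|\le C/s$, and $\rho*f\ge L/5$ on $D_{L/4}$. Also, $f$ is constant within distance $R$ of each crowded point. Moreover,

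$$\int|S|\,|\nabla\nabla f|\le C\sqrt{YB(1+\Lambda YB/n)}\le B/10 .$$

Testing the equation with $f$ gives the claim for $v=\pm\rho*\nabla f$. ∎

We now consider a single wall. Let $F_{m,L}$ be a flux $m$ flowing along a segment of length $L$. Physically, $m$ is the misorientation angle and $mL$ is the Burgers content. Fix $1\le B_0\le\ell$ and $m_0=\ell^{-10}$, and define

$$\psi_0(m)=\inf_{mL\le B_0}\frac{\Phi(F_{m,L})}{L},\qquad \psi(m)=\psi_0(m+m_0)-\psi_0(m_0).$$

Joining nearly optimal segments end to end, and using (3) for the remainder, gives for $L\le C\ell$

$$\Phi(F_{m,L})\le L\psi_0(m)+2\Gamma B_0. \tag{4}$$

**Lemma 2.** *The tension $\psi$ is concave, $E_c\le\psi'\le2\Gamma$, and $\psi\le\psi_0\le\psi+2\Gamma m_0$. For some $\kappa=\Lambda^{-C}\le E_c$, in the sense of distributions,*

$$-\psi''(m)\ge\frac{2\kappa}{m+m_0}\qquad\text{for } 0<m\le\Lambda^{-C}. \tag{5}$$

*Proof.* Multiply all coordinates by $m$. This expresses $\psi_0$ as the infimum of the functions

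$$\psi_T(m)=\frac1B\Big\langle\int\frac{d^2k}{(2\pi)^2}\frac{|\mathbf k\cdot(\hat T-\hat F_{1,B})|^2}{k^4}\,m\,u(mk)+E_cNm\Big\rangle$$

over a family of pairs $(B,T)$ that does not depend on $m$. Each is concave by (2).

Finite energy forces $|\sum\tau_i|=B$, so $\psi_0\ge E_cm$. By (3), $\psi_0\le2\Gamma m$ for $m\ge m_0$. These facts give everything except (5).

In the original coordinates, where $L=B/m$, condition (2) gives

$$-\psi_T''(m)\ge\frac{c}{mB}\Big\langle\|\operatorname{div}(T-F_{m,L})\|_{H^{-4}}^2\Big\rangle . \tag{6}$$

On an interval $[m_1,2m_1]$ with $m_1\ge m_0$, only functions with $\psi_T\le C\Gamma m$ throughout the interval contribute to the infimum. For these, a sample has energy at most $YB$, where $Y=C\Gamma$, with probability at least $1/2$. It suffices to bound the squared norm in (6) below by $\Lambda^{-C}B$ for each such sample.

Take $n=C\Lambda Y^2$ and $R=CnY$. Group the dislocations into clusters, the connected components of the union of unit discs around them. Call a cluster small if it has at most $n/E_c$ members. Every member of any other cluster is crowded. Let $\mathbf b_j$ be the sum of the $\tau_i$ in the $j$th small cluster. We claim that $\sum_j|\mathbf b_j|\ge cB$.

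If $B\ge CY$, Lemma 1 applies around an end of the segment, because $m\le\Lambda^{-C}$. The claim follows since $v$ varies by at most $Cn/R$ on a small cluster and $N\le CYB$. If $B<CY$, all clusters are small, and the claim follows from $|\sum\tau_i|=B$.

Near each small cluster take a linear function that vanishes at one member and has unit gradient along $\mathbf b_j$. Cut it off within the unit discs of that cluster. The sum $\phi$ of these functions obeys $\|\phi\|_{H^4}^2\le Cn^2YB$. Its pairing with $\operatorname{div}(T-F_{m,L})$ has modulus at least $cB-Cnm\ge cB/2$, where we used $YB\ge E_c$. The squared norm in (6) is therefore at least $cB/(n^2Y)$. ∎

We can now state the central estimate. Let $1/\epsilon$ be the integer nearest to $\exp(\Lambda^{1/5})$, and let $A=\exp(C\Lambda^{9/10})$.

**Lemma 3.** *Consider a ground state, a square $Q$ of side $r\le\ell$, and the concentric disc $D_{10r}$. Put $M=\mathcal E(D_{10r})+r^3/(\epsilon\ell^2)$ and suppose $A\le M\le r/A$. Then all the energy in $Q$, apart from at most $\Lambda^C\epsilon M$, lies in at most $\Lambda^C/\epsilon$ of its $\epsilon^{-2}$ subsquares of side $\epsilon r$.*

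*Proof.* Call a quantity small if it is at most $\Lambda^C\epsilon M$, and write $X\preceq X'$ if $X-X'$ is small. Take $B_0=\epsilon^2M$. We use the scales

$$s_k=r\epsilon^{\,p+3k},\qquad w_k=\epsilon^2s_k,\qquad 0\le k\le2q,$$

where $p=\lceil C\sqrt\Lambda\rceil$ and $q=\lceil C\sqrt\Lambda\ln(1/\epsilon)\rceil$. The constant in $A$ is chosen so that $A\ge(r/w_{2q})^{20}$.

*First we localize the energy.* On $D_{10r}$ write $K=\operatorname{div}\alpha$ with total mass $|\alpha|\le C\epsilon M$. There is a function $\theta$, the lattice orientation, such that

$$\rho*(T-\alpha)+\operatorname{div}S=\nabla^\perp\theta .$$

Write $\nabla^\perp\theta=\operatorname{div}(\theta I_\perp)$, with $I_\perp$ the unit antisymmetric matrix. Let $\theta_k=\varphi_k*\theta$ be a mollification at scale $w_k$, and put $J_k=\nabla^\perp\theta_k$. We denote the $Cw_k$-neighbourhood of a set $U$ by $U^+$. Then

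$$|J_k|(U)\le N(U^+)+|\alpha|(U^+)+C\sqrt M\,r/w_k. \tag{7}$$

We also have two Poincaré estimates, in which $\bar\theta$ is the mean over the disc:

$$\|\theta-\bar\theta\|_{L^1(D_w)}\le Cw\big(|T-\alpha|(D_{2w})+\|S\|_{L^2(D_w)}\big),\qquad \|\theta-\bar\theta\|_{L^2(D_{9r})}\le C\sqrt\Lambda\,M. \tag{8}$$

The first holds for any disc of radius $w\ge C$ whose double lies in $D_{10r}$. Both follow by duality from the following fact [14]. On a disc, for mean-zero $g$ and $1<t<\infty$, the equation $\operatorname{div}v=g$ has a solution vanishing on the boundary with $\|\nabla v\|_t\le C_t\|g\|_t$. For the first estimate use $t=4$, which gives $\|v\|_\infty+\|\nabla v\|_2\le Cw\|g\|_\infty$. For the second use $\|\rho*v\|_\infty\le C\sqrt\Lambda\,\|\nabla v\|_2$.

We claim that for $U\subset D_{5r}$,

$$|\mathcal E(U)-\Phi(1_UJ_k)|\le C\Gamma\delta,\qquad \delta=\mathcal E((\partial U)^+)+|\alpha|(U^+)+\sqrt M\,r/w_k. \tag{9}$$

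Let $\zeta$ be a cutoff that vanishes at depth less than $3w_k$ in $U$ and equals one at depth greater than $4w_k$. A superscript $z$ denotes translation by a vector with $|z|\le2w_k$. Set

$$f=T^z-\alpha^z-J_k,\qquad \beta=S^z-(\theta^z-\rho*\theta_k)I_\perp,\qquad f'=(\rho*\zeta)f-\beta\nabla\zeta .$$

Since $\rho*f=-\operatorname{div}\beta$,

$$\rho*f'+\operatorname{div}(\zeta\beta)=\big[\rho*((\rho*\zeta)f)-\zeta\,\rho*f\big]+\big[\beta\nabla\zeta-\rho*(\beta\nabla\zeta)\big].$$

In the first bracket, each unit mass of $f$ contributes a mean-zero function on a core-sized disc, with $H^{-1}$ norm at most $C/w_k$. The second bracket is the divergence of a field of $L^2$ norm at most $C\|\beta\nabla\zeta\|_2$. By (8), therefore,

$$\rho*f'=-\operatorname{div}(\zeta\beta+S'),\qquad \|S'\|_2\le C\sqrt\Lambda\,M/w_k\le1,$$

with $S'$ supported in $U^+$. The antisymmetric part of $\zeta\beta$ has zero double divergence, so $\|f'\|\le\|S\|_{L^2(U)}+1$. Also, (7) and (8) give $f'=1_U(T^z-J_k)+G$ with $|G|\le C\delta$.

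Now draw $z$ with law $\varphi_k*\rho$. Take the dislocations $1_UT^z$, and replace $G$ by dislocations as in (3). The mean of this configuration differs from $1_UJ_k$ by a measure of mass at most $C\delta$. Its variance is at most its second moment about $1_UJ_k$. Correcting the mean by (3) gives $\Phi(1_UJ_k)\le\mathcal E(U)+C\Gamma\delta$.

For the converse take $z=0$. Replace $1_UT$ in the ground state by a nearly optimal random realization of $1_UJ_k-G$. The mean source is that of $T-f'$, for which $(1-\zeta)S-S'$ is an admissible field. The mean energy cannot be lower than that of the ground state. This completes the proof of (9).

One consequence is that energy does not concentrate at points. Apply (9) with $k=2q$ to a disc of radius $t\in[R,2R]$. Bound $\Phi$ by connecting the boundary flux radially to the centre, and average over $t$. Since $\Gamma/E_c\le C\sqrt\Lambda$, for $s_0\le R\le r/4$ we obtain

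$$\mathcal E(D_{R/2})\le C\sqrt\Lambda\;\mathcal E(D_{4R}\setminus D_{R/2})+C\Gamma\big(\epsilon MR^2/r^2+\sqrt M\,r/w_{2q}\big).$$

Up to the last term, reducing the radius eightfold thus reduces the energy by a factor $1-c/\sqrt\Lambda$. By the choice of $p$, every disc of radius $Cs_0$ centred in $D_{4r}$ has energy at most $\epsilon^{10}M$.

*Next we bound the energy below by reflection.* Choose a square $\Omega$ of side $4r$, its centre shifted from that of $Q$ by at most $r/2$ in each coordinate. Divide it into nested grids of cells of side $s_k$. By averaging over the shift we may assume two things for every $k$. The energy within $C\epsilon s_k$ of the grid lines is small, and the variation of $\theta_k$ on $\partial\Omega$ is at most $\Lambda^CM/r$.

Cut each cell into strips perpendicular to $\int_{\rm cell}J_k$, with widths $h$ between $\epsilon s_k$ and $3\epsilon s_k$. Each cut may be moved within an interval of length $\epsilon s_k$. Place it so that the energy within $Cw_k$ of it, and the variation of $\theta_k$ along it, are at most three times their averages over that interval.

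Inscribe a maximal rectangle $U$ in each strip, and discard those shorter than $2h$. The discarded regions, and the $h\times h$ squares at the two ends of each $U$, lie within $C\epsilon s_k$ of the grid lines. Let $I_U$ be the interval between the means of $\theta_k$ on the two end squares, and let $m_U=|I_U|$. For $f=\psi$ or $f=\psi_1\equiv\psi-E_cm$, put

$$W_k[f]=\sum_Uh\,f(m_U).$$

In each end square, interpolate $\theta_k$ to its mean, so that it becomes constant on the short sides of $U$. By the Poincaré inequality, this changes the fluxes by a small total mass. Call the resulting flux in $U$ $F_U$.

Reflect the modified orientation repeatedly across the long sides, to obtain $j=\lfloor B_0/(m_Uh)\rfloor$ adjacent copies. Their fluxes match exactly, and each copy costs $\Phi(F_U)$. Together they carry flux $m_U$ over length $jh$.

The mass of $J_k$ in a cell is at most $C\epsilon^{10}M$. Hence $j$ is large. By the choice of cuts and the trace inequality on the end squares, collecting the flux into a point at each end takes mass at most $C\epsilon^9M$. The definition of $\psi_0$ now gives

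$$jh\,\psi(m_U)\le j\,\Phi(F_U)+C\Gamma\epsilon^9M .$$

Divide by $j$, sum over $U$, and use (9) and $\sum_U hm_U\le CM$. The result is

$$W_k[\psi]\preceq\mathcal E(\Omega). \tag{10}$$

We express this bound through level lines. For concave nondecreasing $f$ with $f(0)=0$, the Lorentz functional

$$\|g\|_f=\int_0^\infty f\big(|\{\lambda:|g(\lambda)|>t\}|\big)\,dt$$

is invariant under rearrangement and obeys the triangle inequality [15]. For our two choices of $f$, it is at most $2\Gamma\|g\|_1$. Let $l_{\rm cell}(\lambda)$ be the length of $\{\theta_k=\lambda\}$ in a cell of side $s_k$, and define

$$\mathcal L_k[f]=\sum_{\rm cells}\|l_{\rm cell}\|_f,\qquad V_k=|J_k|(\Omega),\qquad \Delta_k=V_k-\sum_{\rm cells}\Big|\int_{\rm cell}J_k\Big|\ge0 .$$

The deficit $\Delta_k$ measures how far the level lines are from being parallel within cells. We claim that

$$\mathcal L_k[f]\preceq W_k[f]+2\Gamma\Delta_k,\qquad W_k[f]\preceq\mathcal L_{k'}[f]\quad(k'>k). \tag{11}$$

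For $k'\ge k$, let $g_U(\lambda)$ be the measure of those long sections of $U$ at whose ends $\theta_{k'}-\lambda$ has opposite signs. The level set crosses each such section, so its length in $U$ is at least $g_U(\lambda)$. The trace inequality on the end squares, together with (8), shows that $\sum_U\|g_U-h1_{I_U}\|_1$ is small.

For $k'=k$, the integral of $g_U$ is at least the component of $\int_UJ_k$ along $\int_{\rm cell}J_k$. By the coarea formula,

$$\sum_{\rm cells}\Big\|l_{\rm cell}-\sum_{U\subset{\rm cell}}g_U\Big\|_1\preceq\Delta_k .$$

The triangle inequality gives the first claim. For the second, apply the triangle inequality to the finer cells contained in each $U$. The finer cells meeting the boundaries $\partial U$ carry a small total mass.

*We now turn the level lines into a trial state.* The aim is to prove, for every $k$,

$$\mathcal E(\Omega)\preceq\mathcal L_k[\psi]. \tag{12}$$

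Replace the integral over $\lambda$ by a finite sum over regular levels, with arbitrarily small error. Each connected level line becomes an oriented arc $e$ with flux $m_e$. For any system of arcs define

$$\mathcal L[f]=\sum_{\rm cells}\int_0^\infty f\Big(\sum_{e:\ |e\cap{\rm cell}|>t}m_e\Big)dt .$$

Splitting a line into separate arcs does not increase this expression, by convexity and rearrangement invariance of $\|\cdot\|_f$. Initially, therefore, $\mathcal L[\psi]\preceq\mathcal L_k[\psi]$.

To keep track of where the flux was, divide $\Omega$ into blocks $P$ of side $\epsilon r$. Let $\mu_P=\sum_em_e|e\cap P|$, with initial value $\mu_P^0$, and put

$$H=\sum_P\frac{(\mu_P^0-\mu_P)_+^2}{2(\mu_P^0+1)} .$$

The functional $\mathcal L[\psi]+\kappa H$ is nondecreasing in each flux, because $\psi'\ge\kappa$. It is also concave in the fluxes whenever (5) applies. Indeed, by the Cauchy–Schwarz inequality, the second variation of $\mathcal L$ in a block is at most $-2\kappa(\delta\mu_P)^2/(\mu_P+1)$. Here the 1 absorbs $m_0$ times the lengths involved. The penalty cancels at most half of this.

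Delete the closed arcs and the arcs longer than $r/\epsilon$. The latter have total flux at most $C\epsilon M/r$. Extend the remaining arcs along $\partial\Omega$ to the nearest of $1/\epsilon$ equally spaced gates, at small cost. Treat each gate as two vertices, an entrance and an exit. The total flux is at most $\Lambda^CM/r$. All arguments of $\psi$ below are at most $\epsilon^{-6}M/r$, so (5) applies.

As in the theory of optimal networks [16,17], we can now remove every cycle without increasing $\mathcal L+\kappa H$. If the cycle is consistently oriented, reduce its flux. Otherwise push flux around it until an arc empties; by concavity one of the two directions does not raise the cost. We obtain a forest of total length at most $Cr/\epsilon^2$.

Any forest carrying these gate fluxes consists of at most $4/\epsilon$ chains, meaning paths between gates or branch points. Let chain $j$ have flux $m_j$, length $l_j$ and end-to-end distance $d_j$. Replace each chain by a straight wall using (4), and each deleted open arc by a chord using (3). By (9),

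$$\mathcal E(\Omega)\preceq\sum_j\psi(m_j)\,d_j. \tag{13}$$

Chains that share cells are undercharged by $\mathcal L$, so we remove long overlaps. Suppose two chains both visit two cells at distance at least $\epsilon^3r$. In each of these cells identify a point of one chain with a point of the other. Remove the cycle formed by the two pieces, and then any remaining cycle. One whole piece disappears, so the total length drops by at least $\epsilon^3r/2$. The procedure stops after at most $C\epsilon^{-5}$ steps. The gaps hidden in the identifications have total length at most $C\epsilon^{-5}s_0$, which is negligible here and in (13).

The cells shared by any two chains now lie in one disc of radius $2\epsilon^3r$. Walk along a chain. On entering one of its discs, skip to the last exit from that disc. On reaching a cell visited by a later arc of the same chain, skip to that arc. The distance walked is at least $d_j-C\epsilon^2r$, and each cell is used by at most one arc of one chain. Hence $\sum_j\psi_1(m_j)d_j\preceq\mathcal L[\psi_1]$. Adding the linear part of $\psi$, we find

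$$\sum_j\psi(m_j)d_j+E_c\sum_jm_j(l_j-d_j)+\kappa H\preceq\mathcal L_k[\psi]. \tag{14}$$

Together with (13), this proves (12).

*The middle scale has a small deficit.* For $j<k$, use (10), (11), (12) and the identity $\mathcal L_k[\psi]=E_cV_k+\mathcal L_k[\psi_1]$:

$$
\begin{aligned}
\mathcal E(\Omega)&\succeq E_cV_k+\mathcal L_k[\psi_1]-2\Gamma\Delta_k\\
&\succeq E_cV_k+\mathcal L_j[\psi_1]-2\Gamma(\Delta_j+\Delta_k)\\
&\succeq \mathcal E(\Omega)+E_c(V_k-V_j)-2\Gamma(\Delta_j+\Delta_k).
\end{aligned}
$$

Also $\Delta_i\preceq V_i-V_{i-1}$. Indeed, $J_{i-1}$ differs by a small mass from $\varphi_{i-1}*J_i$. Moving $J_i$ to the centres of its cells changes this convolution by at most $CMs_i/w_{i-1}=C\epsilon M$, and the layer at $\partial\Omega$ has small mass. Consequently,

$$\sum_{j<i<k}\Delta_i\preceq C\sqrt\Lambda\,(\Delta_j+\Delta_k).$$

We apply the hole-filling iteration [18] to $X_t=\sum_{|i-q|\le t}\Delta_i$. The inequality gives $X_t\preceq(1-c/\sqrt\Lambda)X_{t+1}$, while $X_q\le CqM$. By the choice of $q$, the deficit $\Delta_q=X_0$ is small.

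Thus $\mathcal L_q[\psi]\preceq\mathcal E(\Omega)$. Comparing (13) and (14) at $k=q$ shows that $H$ and $\sum_jm_j(l_j-d_j)$ are small. Fill the gaps in this forest by short segments. Its full cost $\mathcal C=\sum_j\psi(m_j)l_j$ then satisfies

$$\mathcal C+\kappa H\preceq\mathcal E(\Omega). \tag{15}$$

*Finally we merge parallel walls.* Put $\Pi=C\Gamma/\kappa$. Suppose two pieces of chains, with no common edge, have the same length $t\ge\epsilon^3r$. Suppose their starting points are within $t/\Pi$ of each other, and so are their end points. Let their fluxes be $m\le m'$.

Add two bridges and move all the flux onto one piece, chosen with probability proportional to its flux. The mean flux on each piece is unchanged, and the lighter one is emptied with probability at least $1/2$. Half of the concavity (5) survives in $\mathcal C+\kappa H$, so the mean gain is at least $c\kappa mt$ when $m\ge m_0$. The bridges cost on average at most $8\Gamma mt/\Pi$ and cannot increase $H$. One of the two outcomes therefore does not increase $\mathcal C+\kappa H$. If $m<m_0$, the increase is at most $\Gamma m_0t$, which is negligible in total.

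Remove any cycles and repeat. Each step shortens the forest by at least $t/2$, so the process ends, with (15) still valid. By (13), $H$ is still small.

For each $t\in[\epsilon^3r,r]$, the final forest has at most $C\Pi^4r^2/t^2$ pieces of chains of length $t$ without common edges. Otherwise two of them would start in the same square of side $t/2\Pi$ and also end in the same such square.

Let $\Sigma(y)$ be the length of the forest in the disc $D_y$, for $r\le y\le3r/2$. For almost every $y$ the circle is crossed at most $\Sigma'(y)$ times. All leaves of the enclosed forest are crossings, so it has at most $C\Sigma'(y)$ chains. Cutting these into pieces of length $t$ gives

$$\Sigma\le Ct\,\Sigma'+C\Pi^4r^2/t .$$

If $\Sigma(r)\ge2C\Pi^4r$, choose $t=2C\Pi^4r^2/\Sigma$. Then $\Sigma'\ge c\Sigma^2/(\Pi^4r^2)$, and integration gives $1/\Sigma(r)\ge c/(\Pi^4r)$. In either case $\Sigma(r)\le\Lambda^Cr$.

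Every edge is connected to $\partial\Omega$. The forest therefore visits at most $\Lambda^C/\epsilon$ of the blocks that meet $Q$. On the union $U$ of the other blocks meeting $Q$ we have $\mu_P=0$, so $\sum\mu_P^0\le2H+C\epsilon^{-2}$ is small. By (9) and (3), $\mathcal E(U)$ is small. Each block meets at most four subsquares of $Q$, which proves the lemma. ∎

We are ready to iterate over scales. Let $\omega(t)=\min(t,\sqrt{At})$, a subadditive function. Put $Z(r)=\sum_Q\omega(\mathcal E(Q))$, summed over the grid squares within distance $20r$ of $D_\ell$. Consider the contribution to $Z(\epsilon r)$ from the subsquares of one square $Q$, with $M$ as in Lemma 3.

If $M<A$, the contribution is at most $\omega(M)$. If $A\le M\le r/A$, Lemma 3 and the Cauchy–Schwarz inequality bound it by

$$\sqrt A\Big[\sqrt{(\Lambda^C/\epsilon)M}+\sqrt{\epsilon^{-2}\Lambda^C\epsilon M}\Big]\le\Lambda^C\epsilon^{-1/2}\omega(M).$$

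If $M>r/A$, it is at most $\sqrt{AM}/\epsilon\le AM/(\epsilon\sqrt r)$.

Summed over the relevant squares, $\sum M\le C\ell/\epsilon$ and $\sum\omega(M)\le CZ(r)+C\ell\sqrt{A/(\epsilon r)}$. Hence $z(r)=Z(r)\sqrt r/\ell$ obeys

$$z(\epsilon r)\le\Lambda^Cz(r)+A\epsilon^{-2}.$$

For $\epsilon\ell<r\le\ell$, the bound $E\le C\Gamma\ell$ gives $z(r)\le A\epsilon^{-2}$. Any $r\ge1$ is reached from this range in at most $C\Lambda^{4/5}$ steps. Therefore

$$Z(r)\le\Xi\,\ell/\sqrt r. \tag{16}$$

Since $N(Q)$ is an integer, $\sqrt{N(Q)}\le C\omega(\mathcal E(Q))$. This proves (i).

For (ii), put $L=\Xi^2\ell\sqrt{n/r}$. The hypotheses give $\Xi^2r\le L\ll\ell$ and $B\equiv cL^3/\ell^2\ge c\Xi^6$. Place $c(\ell/L)^2$ disjoint discs of radius $L$ in $D^*$. By (16) at scale $L$, at least half of them have energy at most $C\Xi^2B$.

Apply Lemma 1 to these discs with $\nu=K$, $Y=C\Xi^2$, $R=2r$ and crowding threshold $\Xi^8n$. Each contains at least $cB$ uncrowded dislocations. In total, at least $cL$ dislocations lie in squares of side $r$ that hold at most $C\Xi^8n$ each. By (i), the squares holding fewer than $n$ contain only $\sqrt n\,\Xi\ell/\sqrt r=L/\Xi$ dislocations. Thus

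$$\mathcal N(r,n)\ge\frac{cL}{\Xi^8n}\ge\Xi^{-7}\frac{\ell}{\sqrt{nr}},$$

and the theorem is proved. ∎

The result has a simple interpretation. At fixed $m=n/r$ the number of squares is proportional to $1/r$, as it is for curves. Up to factors $\ell^{o(1)}$, the boundaries with misorientation above $m$ have total length $\ell/\sqrt m$. One may picture generation $j$ as walls with spacing $2^{-j}\ell$. Each carries away the curvature $4^{-j}$ of the area it serves. The sequence ends when a wall holds about one dislocation, at $8^j\sim\ell$. This gives about $\frac13\log_2\ell$ generations, compared with a number of order $\ln\ln\ell$ in [2].

At the edge of a Hall bar these exponents correspond to perfect grains of size $b^{1/6}x^{5/6}$, while the mean dislocation spacing is $b^{1/4}x^{3/4}$. The weakest boundaries have angles of order $(b/x)^{1/3}$. The count $\mathcal N(r,n)$ requires only an image of the defects. The theorem is asymptotic, however, and our bound on $\Xi$ is too crude to be informative at present sample sizes.

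We have proved a theorem about the elastic energy (1), and have not derived that energy from the Coulomb problem. Disorder, nonlinear elasticity and the variation of the moduli within a patch are neglected. Condition (2) on the core is what gives exact concavity. Isotropy is used in the reflection argument and in (3), where coincident pairs carry a small net Burgers vector. With only the six Burgers vectors of the triangular lattice, part (iii) holds unchanged, while (i) and (ii) remain open.

The origin of the curvature played no role in the proof. Within the same elastic description, the result applies to vortex lattices in nonuniform fields, to trapped charges, and to crystals on curved substrates.
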